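# Rotating Dilaton Black Holes with a Positive Cosmological Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static spherically symmetric de Sitter black holes coupled to a massless dilaton cannot carry a purely electric or purely magnetic charge. We prove that this prohibition extends to rotating black holes when the dilaton coupling satisfies $0<g^2\le3$, and that it fails when $g^2>7$. For all such large couplings outside a discrete set, we construct singly charged rotating solutions with regular black hole and cosmological horizons. Singly charged $AdS_2$ near-horizon geometries exist precisely when $g^2>3$.

## 1. Introduction

In low-energy string theory and in Kaluza-Klein theory, the strength of the electromagnetic interaction is set by a scalar field. The simplest model of this kind with a cosmological constant has the action

$$S=\int d^4x\sqrt{-\det g_{\mu\nu}}\left\{\frac{\mathcal R}{4}-\frac12(\partial\phi)^2-\frac\Lambda2-\frac14e^{-2g\phi}F_{\mu\nu}F^{\mu\nu}\right\}.\tag{1.1}$$

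The string coupling is $g=1$ and the Kaluza-Klein coupling is $g=\sqrt3$. We take $g>0$ and $\Lambda>0$. The duality $\phi\to-\phi$, $F\to e^{-2g\phi}{*F}$ exchanges the electric charge $Q$ and the magnetic charge $P$, so for singly charged solutions it suffices to consider $P=0$.

For $\Lambda=0$, singly charged black holes exist at every coupling [6,7]. Poletti, Twamley and Wiltshire [12,13], in work reviewed in [14], showed that they have no static spherically symmetric de Sitter counterparts. A de Sitter black hole needs two horizons, and the source of the dilaton must integrate to zero between them. For a static field with one charge, that source has a fixed sign.

Later work has addressed spherical collapse [11], and has evaded the obstruction by replacing $\Lambda$ with a dilaton potential [2,5]. Bhattacharya and Lahiri [1] proved no-hair theorems for rotating de Sitter black holes with scalar or Proca fields, but these do not cover a massless gauge field. For rotating solutions of (1.1) with $\Lambda=0$, there is Yazadjiev's uniqueness theorem for $g^2\le3$ [15], and there are numerical constructions [9]. To our knowledge, the rotating problem with $\Lambda>0$ has remained open.

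Rotation induces a magnetic field, so the dilaton source no longer has a sign. The question is whether the induced magnetic energy can balance the electric energy. We find that the answer depends on $g$.

1. If $g^2\le3$, no singly charged stationary axisymmetric de Sitter black hole exists, whatever its angular momentum (Theorem 2.1).
2. A singly charged $AdS_2$ near-horizon geometry exists if and only if $g^2>3$. Singly charged rotating Nariai solutions exist for every $g^2>7$ (Theorem 3.4).
3. For all $g^2>7$ outside a discrete set, some of these Nariai solutions deform into black holes with two regular horizons of unequal area (Theorem 4.3).

The black hole results concern the region between the horizons, including the horizons themselves. This is the region in which the obstruction of [12,14] arises.

## 2. Stationary axisymmetric solutions with $g^2\le3$

We take the fields in the usual circular form [4],

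$$ds^2=e^{2u}(d\varphi-\omega\,dt)^2+e^{-2u}\gamma,\qquad \gamma=-\rho^2dt^2+h,\qquad F=d\left[\psi(d\varphi-\omega\,dt)+\mathcal A\,dt\right].\tag{2.1}$$

Here $h$ is a Riemannian metric on the two-dimensional orbit space, on which all the functions are defined. Put

$$v=u-g\phi,\qquad w=u+g\phi,\qquad \lambda=\Lambda e^{-2u},\qquad c=1+g^2.$$

As for $\Lambda=0$ [15], the equations for $\mathcal A$ and $\omega$ provide potentials $\chi$ and $Y$ with

$$d\chi=\rho^{-1}e^{2v}*_h(d\mathcal A-\psi\,d\omega),\qquad dY+2\psi\,d\chi=\tfrac12\rho^{-1}e^{4u}*_hd\omega.\tag{2.2}$$

Define the 1-forms

$$B=e^{-w}d\psi,\qquad E=e^{-v}d\chi,\qquad \Theta=e^{-2u}(dY+2\psi\,d\chi).$$

We regard $\Phi=(u,\phi,\psi,\chi,Y)$ as a map into $\mathbb R^5$, with the metric $\langle\ ,\ \rangle$ for which $(du,d\phi,B,E,\Theta)$ is an orthonormal coframe. With $\operatorname{div}$, $\Delta$ and scalar products taken in $\gamma$, the field equations are

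$$\Delta u=-E^2-B^2-2\Theta^2-\lambda,\qquad \Delta\phi=g(E^2-B^2),\tag{2.3}$$

$$\operatorname{div}(e^{-w}B)=2e^{-w}E\cdot\Theta,\qquad \operatorname{div}(e^{-v}E)=-2e^{-v}B\cdot\Theta,\qquad \operatorname{div}(e^{-2u}\Theta)=0,\tag{2.4}$$

$$\operatorname{Ric}(\gamma)_{ab}=2\langle\partial_a\Phi,\partial_b\Phi\rangle+2\lambda\gamma_{ab}.\tag{2.5}$$

Equations (2.3) and (2.4) say that the tension field of $\Phi$ is $\frac12\operatorname{grad}\lambda$. On invariant functions, the spacetime wave operator is $\Box=e^{2u}\Delta$.

By a *two-horizon region* we mean a solution (2.1) with a compact axisymmetric slice $\Sigma\cong[0,1]\times S^2$ such that:

- the interior of $\Sigma$ is transverse to $\partial_t$, and $\rho>0$ there off the axis;
- each boundary sphere lies on a Killing horizon, possibly degenerate;
- the metric, $\phi$ and $F$ are smooth up to these horizons.

**Theorem 2.1.** *Let $\Lambda>0$ and $0<g^2\le3$. In a two-horizon region with $P=0$ or $Q=0$, the field $F$ vanishes and the dilaton is constant.*

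**Proof.** By duality, assume $P=0$. The function $\psi$ is constant on each of the two axis components, and the difference of the constants is proportional to $P$. We may therefore take $\psi=0$ on both. Set

$$p=e^{-w}\psi,\qquad Z=1+cp^2,\qquad W=\frac\phi g+\frac1c\ln Z.$$

Then $p^2$ and $W$ are smooth, including on the axis. From (2.3) and (2.4),

$$dp=B-p\,dw,\qquad \Delta p=2E\cdot\Theta+p\left[|dw|^2+cB^2+(1-g^2)E^2+2\Theta^2+\lambda\right].$$

Insert these into

$$\Delta W=E^2-B^2+\frac{2p}{Z}\Delta p+\frac{2(1-cp^2)}{Z^2}|dp|^2.$$

Collecting terms gives

$$\Delta W=\frac{|E+2p\Theta|^2}{Z}+\frac{|2p\,dw-(1-cp^2)B|^2}{Z^2}+\frac{p^2}{Z}\left[(3-g^2)E^2+2\lambda\right].\tag{2.6}$$

Every term on the right is non-negative.

Since $W$ is stationary, $(\Box W)\,\iota_{\partial_t}\mathrm{vol}=-d(\iota_{\partial_t}\iota_{\nabla W}\mathrm{vol})$. On a horizon, $\nabla W$ is orthogonal to the generator and hence tangent to the horizon. So are $\partial_t$ and the boundary sphere. The boundary terms therefore vanish when we integrate over $\Sigma$, and each term of (2.6) must be zero.

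As $\lambda>0$, we obtain $p=0$, and then $B=E=0$. The same integration applied to $\Delta(\phi^2)=2|d\phi|^2$ shows that $\phi$ is constant. ∎

The idea of controlling frame dragging by the Einstein equation for the norm of $\partial_\varphi$ appears in [1]. The nonlinear function $W$ is what allows us to reach $g^2=3$, and so to include both the string and the Kaluza-Klein couplings.

## 3. Near-horizon and Nariai solutions

We call a smooth solution *homogeneous* if

$$\gamma=dx^2+e^{2r(x)}\hat g_A,\qquad \Phi=\Phi(x),$$

where $\hat g_A$ is a two-dimensional Lorentzian metric of constant curvature $A$, and $(x,\varphi)$ are coordinates on a sphere. For $A<0$ this is the $AdS_2$ near-horizon form of an extremal black hole [10]. For $A>0$ it is a rotating Nariai solution.

With $'=d/dx$ and $H=r'$, equation (2.5) becomes

$$H'+H^2=-|\Phi'|^2-\lambda,\qquad H^2-Ae^{-2r}=|\Phi'|^2-\lambda.\tag{3.1}$$

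Introduce $\tau$ by $d\tau=e^{-2r}dx$, and denote $d/d\tau$ by a dot. For homogeneous fields, $E$, $B$ and $\Theta$ will stand for the $\tau$-components. We write

$$E=qae^v,\qquad B=2kqbe^w,\qquad \Theta=ke^{2u},\qquad \ell=\Lambda e^{4r-2u},$$

with constants $q,k\ge0$. The field equations become

$$\begin{gathered}\ddot r=Ae^{2r}-2\ell,\qquad \ddot u=-E^2-B^2-2\Theta^2-\ell,\qquad \ddot\phi=g(E^2-B^2),\\ \dot a=-4k^2e^{2w}b,\qquad \dot b=e^{2v}a,\end{gathered}\tag{3.2}$$

together with the conserved constraint

$$\dot r^2-Ae^{2r}+\ell=V^2,\qquad V^2\equiv|\dot\Phi|^2=\dot u^2+\dot\phi^2+E^2+B^2+\Theta^2.\tag{3.3}$$

We shoot from the equator $x=\tau=0$. There we take $a=1$ and $b=0$, with $r,u,\phi$ and their first derivatives zero. The constraint gives $A=\Lambda-q^2-k^2$. It follows from (3.2) that

$$\dot\phi=gq^2ab.\tag{3.4}$$

For $k>0$ the potentials are

$$\psi=-\frac{qa}{2k},\qquad \chi=qb,\qquad Y=\frac1k\int_0^\tau(E^2+\Theta^2)\,d\tau.\tag{3.5}$$

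These solutions are *symmetric*: $\chi$ and $Y$ are odd in $\tau$, while $r,u,\phi,\psi$ are even.

We use units with $\Lambda=1$. Let $L$, $I_E$, $I_B$, $I_\Theta$ and $x_0$ be the integrals over $[0,\infty)$ of $\ell$, $E^2$, $B^2$, $\Theta^2$ and $e^{2r}$ respectively.

**Lemma 3.1.** *If $q^2+k^2>0$, the solution exists for all $\tau$ and these integrals are finite. Moreover $s\equiv-\dot r(\infty)=2L-Ax_0$ is positive, and*

$$(L+I_E+I_B+2I_\Theta)^2+g^2(I_E-I_B)^2=s^2.\tag{3.6}$$

*The functions $e^u$, $e^r$ and $\ell$ decay exponentially, locally uniformly in $(g,q,k)$.*

**Proof.** The function $u$ is strictly concave, so $u\le0$ and $\lambda\ge1$. By (3.1), $(e^r)''\le-e^r$. Hence $x<\pi/2$ and $\dot r<0$ for $\tau>0$. Also $V\dot V=-\ell\dot u$, so $0\le\dot V\le\ell$.

Put $L_\tau=\int_0^\tau\ell$. Then $\dot r=Ax-2L_\tau$ and $|\dot u|\le V(0)+L_\tau$, whence $\dot\ell\le(C-6L_\tau)\ell$ for a constant $C$. Integrating gives

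$$0<\ell\le1+CL_\tau-3L_\tau^2.$$

Thus $L_\tau$, $V$ and $\dot r$ are bounded, and the solution is global.

The equation for $u$ now shows that the remaining integrals are finite. All five integrands have bounded derivatives, so they tend to zero. The limit of (3.3) gives $s=V(\infty)>0$ and (3.6).

The decay of $e^u$ follows from concavity. For $\tau\ge T$ we have

$$\dot r(\tau)\le\dot r(T)+\epsilon_T,\qquad (2\dot r+V)(\tau)\le(2\dot r+V)(T)+2\epsilon_T,\qquad \epsilon_T=\frac{|A|e^{2r(T)}}{|\dot r(T)|}.\tag{3.7}$$

Here we used the concavity of $e^r$ in $x$, which gives $x_0-x(T)\le e^{2r(T)}/|\dot r(T)|$. For large fixed $T$, both upper bounds in (3.7) are below $-s/2$, and this persists for nearby parameters. Since $\dot\ell/\ell\le2(2\dot r+V)$, the uniform decay follows. ∎

Let $\mathcal P$ be the set of parameters $(g,q,k)$ with $k>0$ for which $a>0$ on $[0,\infty)$. On $\mathcal P$ the function $b$ increases, and (3.2) and (3.4) give

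$$0<a\le1,\qquad v\le u,\qquad 0\le b\le\int_0^\infty e^{2u}d\tau,\qquad 4k^2\int_0^\infty be^{2w}d\tau\le1.\tag{3.8}$$

**Lemma 3.2.** *(i) The set $\mathcal P$ is closed in $\{k>0\}$. Near each of its points, $D=a(\infty)$, $b(\infty)>0$ and the five integrals are analytic in the parameters, and $\mathcal P=\{D\ge0\}$.*

*(ii) Points with $q=0$ and $k>0$ belong to $\mathcal P$ and have $D>0$.*

*(iii) Every zero of $D$ in $\mathcal P$ gives a smooth homogeneous solution with $P=0$ and $Q\ne0$.*

**Proof.** (i) At a limit point of $\mathcal P$ we have $a\ge0$, so $b>0$ for $\tau>0$. Then $a$ decreases strictly and cannot vanish. Hence $\mathcal P$ is closed.

On $\mathcal P$, the function $e^{2w}$ is integrable by (3.8), so $\dot w(\infty)\le0$. If equality held, $\ddot w\le g^2E^2$ would give $\dot w\ge-g^2\int_\tau^\infty E^2$. As $E$ decays exponentially, $w$ would be bounded below, a contradiction. So $\dot w(\infty)<0$.

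Now (3.2) is a polynomial system in

$$\mathbf y=(\dot u,\dot\phi,\dot r,a,b),\qquad \mathbf z=(e^{2u},e^{2v},e^{2w},e^{2r},\ell).$$

It has the form $\dot{\mathbf y}=O(|\mathbf z|)$, $\dot z_i=\mu_i(\mathbf y)z_i$, and every $\mu_i$ is negative at the limit point of our solution. Solutions with nearby complex parameters therefore enter a small neighbourhood of that point, remain in it, and converge at a uniform exponential rate. Their limits and integrals are holomorphic in the parameters.

For nearby real parameters, $b$ remains positive on $(0,\infty]$. Thus $a$ decreases, and $\mathcal P=\{D\ge0\}$ locally.

(ii) If $q=0$, then $\phi=0$ and $a=\cos\left(2\int_0^\tau\Theta\right)$. We have $\dot\Theta=2\dot u\Theta$, and $\dot u^2+\Theta^2=V^2>k^2$ for $\tau>0$. Hence

$$2\int_0^\infty\Theta\,d\tau=\int_0^k\frac{d\Theta}{|\dot u|}<\int_0^k\frac{d\Theta}{\sqrt{k^2-\Theta^2}}=\frac\pi2.$$

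(iii) If $D=0$, then $\dot\phi(\infty)=0$ by (3.4), and $\dot u(\infty)=-s$. All five rates $\mu_i$ then equal $-2s$. The solution lies on the analytic stable manifold of its limit point, on which the flow has linear part $-2s$ times the identity. By Poincaré's linearisation theorem, $\mathbf y$ and $\mathbf z$ are analytic functions of $e^{-2s\tau}$, and each $z_i$ has a simple zero.

The same is therefore true in terms of $x$ at $x_0$. In particular, $\phi$ and $r-u$ are analytic there, $e^{2u}$ has a simple zero, and $\psi$ and $Y'$ vanish. The spacetime fields are

$$ds^2=e^{2r-2u}\hat g_A+e^{-2u}dx^2+e^{2u}(d\varphi-\omega\,dt)^2,\qquad F=d[\psi(d\varphi-\omega\,dt)],$$

where $d\omega\wedge dt$ is $\pm2k$ times the area form of $\hat g_A$. By symmetry, one choice of the period of $\varphi$ makes both poles smooth. We have $P=0$, while $Q$ is a non-zero multiple of $\chi(x_0)=qb(\infty)$. Finally, $q>0$ by (ii). ∎

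It remains to force the solutions out of $\mathcal P$.

**Lemma 3.3.** *Suppose that $q>0$ and that the solution with parameters $(g,q,0)$ satisfies*

$$(g^2-3)I_E>2L.\tag{3.9}$$

*Then $(g,q,0)$ is not a limit of points of $\mathcal P$.*

**Proof.** Suppose it is. By (3.8), Lemma 3.1 and dominated convergence, $L$, $I_E$ and $x_0$ tend to their values at $k=0$, and $I_\Theta\to0$. Since $\dot\phi\ge0$ on $\mathcal P$, we have $I_B\le I_E$. Along a subsequence, $I_B\to I_B^*\le I_E$.

Put $M=(g^2-1)I_E-L$, evaluated at $k=0$. Subtracting (3.6) at $k=0$ from its limit along the sequence gives

$$I_B^*\,(cI_B^*-2M)=0.$$

Hypothesis (3.9) says that $2M>cI_E$. The inequality $\dot w(\infty)<0$ on $\mathcal P$ gives $cI_B^*\ge M>0$. Hence $I_B^*=2M/c>I_E$, a contradiction. ∎

**Theorem 3.4.** *Let $\Lambda>0$. If $0<g^2\le3$, there is no homogeneous solution with $P=0$ and $Q\ne0$. Such solutions exist with $A<0$ for every $g^2>3$, and with $A>0$ for every $g^2>7$.*

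**Proof.** The first statement follows by integrating (2.6) against $e^{2r}dx$ between the poles.

Suppose that (3.9) holds at $(g,q_0,0)$. On the quarter circle $q^2+k^2=q_0^2$ we have $A=1-q_0^2$. This arc starts in $\mathcal P$ at $q=0$ and, by Lemma 3.3, leaves $\mathcal P$ before $k=0$. By Lemma 3.2, $D$ vanishes at the exit point, which gives the required solution.

Let $g^2>3$. Rescaling $\tau$ turns the limit $q_0\to\infty$ into the limit $\Lambda\to0$ with $q=1$ and $k=0$. At $\Lambda=0$ we have $e^r=\operatorname{sech}\tau$ and $V=1$, so (3.7) gives uniform exponential decay of $\ell/\Lambda$ for small $\Lambda$. Thus $L/I_E\to0$. Condition (3.9) therefore holds for large $q_0$, where $A<0$.

At $q_0=1$ we have $A=0$, and (3.6) determines the ratio exactly:

$$\varrho\equiv\frac L{I_E}=\frac{1+\sqrt{4+3g^2}}3,\qquad g^2-3-2\varrho=(3\varrho+2)(\varrho-2).\tag{3.10}$$

So (3.9) holds at $q_0=1$ precisely when $g^2>7$. By continuity it then holds for $q_0$ slightly less than $1$, where $A>0$. ∎

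## 4. Black holes with $g^2>7$

The two horizons of a Nariai solution are congruent. In vacuum, the Nariai solution is a limit of Schwarzschild-de Sitter black holes [8]. We shall reverse this limit for the solutions just found, using the implicit function theorem. The main task is to exclude zero modes.

### 4.1 *The shooting problem at $A=0$*

We use $(g,A,k)$ as parameters, with $q^2=1-A-k^2$, and define

$$j=\frac{Y(\infty)}{x_0^2}=\frac{I_E+I_\Theta}{kx_0^2},\qquad \mathcal J=\frac{\partial(D,j)}{\partial(A,k)}.$$

The next proof continues an analytic curve of solutions, in the manner of Dancer's global bifurcation theory [3].

**Lemma 4.1.** *There is a set $\mathcal E\subset(\sqrt7,\infty)$, finite in each compact subinterval, with the following property. For every $g>\sqrt7$ outside $\mathcal E$, the function $D$ has a zero in $\mathcal P$ at which $A=0$, $\partial_kD\ne0$ and $\mathcal J\ne0$.*

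**Proof.** Let $\mathcal Z$ be the set of zeros of $D$ in $\mathcal P$ with $A=0$. It is a closed subset of the strip $g>0$, $0<k\le1$. By Theorem 3.4 and Lemma 3.2, it has no points with $g^2\le3$ or $k=1$.

Put $\mathcal N=L-Ax_0-2I_E-2I_\Theta$ and $D_1=I_E-I_B=q^2b(\infty)D$. Then (3.6) reads

$$(s-\mathcal N-D_1)^2+g^2D_1^2=s^2,\qquad s-\mathcal N-D_1>0.$$

At points of $\mathcal Z$ it follows that

$$\mathcal N=0,\qquad d\mathcal N=-q^2b(\infty)\,dD,\tag{4.1}$$

where the differentials are taken in all three parameters.

Consider a sequence in $\mathcal Z$ with $k\to0$ and $g$ bounded. As in Lemma 3.3, we may pass to the limit in $\mathcal N=0$. This gives $L=2I_E$, so $g^2\to7$ by (3.10).

We claim that the derivatives of $L,I_E,I_\Theta,x_0$ with respect to $(g^2,A,\ln k)$ also converge to those of the $k=0$ problem. Write (3.2) as a first-order system for $u$, $g\phi$, $r$, their velocities, and $a,b$. The matrix of the variational equation is a constant nilpotent matrix plus a remainder. By (3.8), the remainder and the inhomogeneous term are bounded by

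$$C\left(e^{2u}+e^{2r}+\ell+k^2e^{2w}\right).$$

The integral of this expression is bounded along the sequence, by Lemma 3.1 and (3.8).

For any $\epsilon>0$, choose a norm in which the nilpotent matrix has norm at most $\epsilon$. Gronwall's inequality then bounds the variations by $C_\epsilon e^{\epsilon\tau}$. The derivatives of the four integrands are consequently dominated by $C_\epsilon e^{\epsilon\tau}(e^{2u}+e^{2r}+\ell)$. For small $\epsilon$, dominated convergence proves the claim. In particular, the derivatives with respect to $\ln k$ tend to zero.

At $k=0$, equation (3.6) is $(L+I_E)^2+g^2I_E^2=(2L-Ax_0)^2$. Differentiating it at $g^2=7$ and $A=0$, we find that along the sequence

$$d\mathcal N\to\tfrac1{10}I_E\,d(g^2)-\tfrac15x_0\,dA.$$

Also $\partial\ln j/\partial\ln k\to-1$, while $\partial_A\ln j$ stays bounded. By (4.1), all points of $\mathcal Z$ with $g$ bounded and $k$ sufficiently small therefore satisfy

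$$\partial_gD<0,\qquad \mathcal J\ne0.\tag{4.2}$$

Fix $G>\sqrt7$, and consider the rectangle $[\sqrt3,G]\times[k_0,1]$ with $k_0$ small. Its left side contains no point of $\mathcal Z$, so it lies in $\mathcal P$ by connectedness. Its lower right corner lies outside $\mathcal P$ by Lemma 3.3. By (4.2), the bottom side can leave $\mathcal P$ but cannot re-enter it. Hence $\mathcal Z$ crosses the bottom side exactly once, and transversally.

The set $\mathcal Z$ contains no segment of constant $g$, since by analyticity and closedness such a segment would extend to $k=1$. Thus $\mathcal Z$ is locally the zero set of a non-zero analytic function of two variables. By Puiseux's theorem, near any non-isolated point it consists of finitely many analytically parametrised arcs passing through that point. On each arc, $\mathcal J\partial_kD$ either vanishes identically or has isolated zeros.

Let $\mathcal Z'$ be the union of the arcs of the second kind. It is a locally finite graph with an even number of edges at each vertex, and it contains the arc crossing the bottom of the rectangle. It meets neither the top nor the left side. By parity, it must meet the side $g=G$.

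So $\mathcal Z'$ meets every line $g=G>\sqrt7$. Over a compact subinterval of $(\sqrt7,\infty)$ it is compact, and contains only finitely many zeros of $\mathcal J\partial_kD$. We take $\mathcal E$ to consist of the values of $g$ at these zeros. ∎

### 4.2 *Absence of zero modes*

Fix $g>\sqrt7$ outside $\mathcal E$. The zero given by Lemma 4.1 lies on an analytic curve $k=k(A)$ of homogeneous solutions, defined for small $|A|$. We shall see below that their stationary perturbations are governed by the following equation for a vector field $\zeta$ along $\Phi$:

$$\nabla_\tau^2\zeta+\operatorname{Riem}(\zeta,\dot\Phi)\dot\Phi-\tfrac12e^{4r}\nabla_\zeta\operatorname{grad}\lambda-4\langle\dot\Phi,\zeta\rangle\dot\Phi=\mu e^{2r}\zeta.\tag{4.3}$$

The connection and curvature here are those of the target metric.

The last term on the left has the following origin. The background obeys $\nabla_x\Phi'+2H\Phi'=\frac12\operatorname{grad}\lambda$. Using this, the linearisation of the first equation of (3.1), with $\zeta$ the variation of $\Phi$, becomes

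$$\left[e^{2r}\left(\delta H+2\langle\Phi',\zeta\rangle\right)\right]'=0.$$

For symmetric perturbations the bracket vanishes at the equator, so this is equivalent to

$$\delta H=-2\langle\Phi',\zeta\rangle.\tag{4.4}$$

Inserting (4.4) in the linearised equation for $\Phi(x)$ gives (4.3) with $\mu=0$.

**Lemma 4.2.** *For all small $A>0$ outside a countable set, (4.3) has no non-zero bounded symmetric solution with $\mu=n(n+1)A$, for any integer $n\ge0$.*

**Proof.** The coframe $(du,d\phi,B,E,\Theta)$ has constant structure coefficients and is parallel along $\partial_u$. The planes spanned by $\partial_u$ and the other four frame vectors have curvatures $0,-1,-1,-4$. Since $\dot\Phi\to-s\partial_u$ exponentially, (4.3) takes the form

$$\ddot\zeta=s^2\operatorname{diag}(4,0,1,1,4)\,\zeta+O(e^{-s\tau})(\zeta,\dot\zeta)$$

in this frame.

Convert this into an integral equation on $[T,\infty)$. For a diagonal entry $\kappa^2>0$ use the kernel $-e^{-\kappa|\tau-\tau'|}/2\kappa$, and for the zero entry use $\max(\tau'-\tau,0)$. For large $T$, the integral operator is a contraction in the bounded $C^1$ norm, locally uniformly for complex $(A,\mu)$. The bounded solutions therefore form a five-dimensional space which depends analytically on $(A,\mu)$.

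Symmetry imposes five linear conditions at $\tau=0$. So a non-zero bounded symmetric solution exists exactly where a locally defined analytic determinant $\mathcal D(A,\mu)$ vanishes. It suffices to prove that $\mathcal D(0,0)\ne0$, since then $A\mapsto\mathcal D(A,n(n+1)A)$ has isolated zeros for each $n$.

Let $\zeta$ be a bounded symmetric solution at $A=\mu=0$. By (4.4), it is tangent to a family of symmetric solutions of the ordinary differential equations for $(H,\Phi)$. These are determined by the values of $u,\phi,\psi,\chi',Y'$ at $x=0$. They are all obtained from our $(A,k)$ family by the three symmetries

$$\begin{aligned}(x,u,\psi,\chi,Y)&\to(e^{\epsilon_1}x,\ u+\epsilon_1,\ e^{\epsilon_1}\psi,\ e^{\epsilon_1}\chi,\ e^{2\epsilon_1}Y),\\ (\phi,\psi,\chi)&\to(\phi+\epsilon_2,\ e^{g\epsilon_2}\psi,\ e^{-g\epsilon_2}\chi),\\ (\psi,Y)&\to(\psi+\epsilon_3,\ Y-2\epsilon_3\chi).\end{aligned}$$

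If $\delta$ now denotes variation at fixed $\tau$, then $\zeta=\delta\Phi-e^{-2r}\dot\Phi\,\delta x$.

As $\delta u=O(\tau)$, boundedness of the $u$-component forces $\delta x(\infty)=0$. It follows that $e^{-2r}\delta x=O(\tau)$. Boundedness of the $\phi$-component then gives $\delta\dot\phi(\infty)=0$, that is, $\delta D=0$. Boundedness of the other three frame components gives

$$\delta\psi(\infty)=\delta\chi(\infty)=\delta Y(\infty)=0.$$

The first of these, with (3.5), yields $\delta\epsilon_3=0$. The ratio $Y(\infty)/x(\infty)^2$ is invariant under the first two symmetries, so $\delta j=0$. Since $\mathcal J\ne0$, we get $\delta A=\delta k=0$. Finally, $\delta x(\infty)=0$ and $\delta\chi(\infty)=0$ give $\delta\epsilon_1=\delta\epsilon_2=0$. Thus $\zeta=0$. ∎

### 4.3 *Solutions with unequal horizons*

In Schwarzschild-de Sitter space, the black hole horizon is a strictly stable minimal surface of the static slice, and the cosmological horizon is a larger, unstable one. The same properties distinguish the horizons in our solutions.

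**Theorem 4.3.** *Let $\Lambda>0$, and let $g>\sqrt7$ lie outside the discrete set $\mathcal E$. Then (1.1) has a two-parameter family of two-horizon regions with $P=0$ and $Q\ne0$. Both horizons are non-degenerate, and their angular velocities differ. The family includes solutions with horizons of unequal area, in which the smaller bifurcation sphere is a strictly stable minimal surface of the slice $t=0$ and the larger one is unstable.*

**Proof.** Take a background with $A>0$ as in Lemma 4.2. With $R=e^r/\sqrt A$ and $dy=dx/R$, it has

$$\gamma=R^2(dy^2+d\sigma^2-\sin^2\sigma\,dt^2),\qquad 0\le\sigma\le\pi.$$

The range of $y$ is finite, and we write $y=m\theta$ with $0\le\theta\le\pi$. Smooth functions of $x$ correspond to smooth functions of $\theta$ which are even about both poles.

*Step 1: an elliptic system.* We seek solutions of the form

$$\begin{gathered}\rho=e^f\sin\sigma\sin\theta,\qquad e^u=e^U\sin\theta,\qquad h=e^{2\nu}(d\sigma^2+m^2d\theta^2),\quad \nu=u+\alpha,\\ \psi=\tilde\psi\sin^2\theta,\qquad \chi=\chi_*+\tilde\chi\sin^2\theta,\qquad Y=Y_*+\tilde Y\sin^4\theta.\end{gathered}\tag{4.5}$$

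Here $\chi_*(\theta)$ and $Y_*(\theta)$ are the background potentials, and the constant $m$ is allowed to vary. The seven unknown functions

$$(f_1,\dots,f_7)=(f,U,\phi,\tilde\psi,\tilde\chi,\tilde Y,\alpha)$$

are of class $C^{2,1/2}$, and are even and $2\pi$-periodic in each variable. Under $\theta\to\pi-\theta$, we require $\tilde\chi$ and $\tilde Y$ to be odd and the others even. The background has this form by the proof of Lemma 3.2(iii).

Let $K_h$ be the Gauss curvature of $h$, and put $z=\sigma+im\theta$. Equation (2.5) is equivalent to

$$\Delta_h\rho=-2\lambda\rho,\tag{4.6}$$

$$\mathcal K\equiv e^{2\nu}(K_h-|d\Phi|^2-\lambda)=0,\qquad \mathcal H\equiv\rho_{zz}-2\nu_z\rho_z+2\rho\langle\Phi_z,\Phi_z\rangle=0.$$

We first consider the seven equations (4.6), (2.3), (2.4) and $\mathcal K=0$. Define

$$\mathcal L_{n,n'}=\partial_\sigma^2+n\cot\sigma\,\partial_\sigma+m^{-2}(\partial_\theta^2+n'\cot\theta\,\partial_\theta).$$

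The equations take the triangular form

$$\mathcal L_{n_i,n_i'}f_i=\sum_{i'<i}\mathcal C_{ii'}\frac{\partial_\theta f_{i'}}{\sin\theta}+\mathcal C_i,\tag{4.7}$$

with $(n_i,n_i')=(2,2),(1,1),(1,1),(1,3),(1,3),(1,5),(0,0)$. The coefficients $\mathcal C$ are smooth functions of the coordinates, $m$, the unknowns and their first derivatives.

To check this, note that $E$, $B$ and $\Theta/\sin\theta$ are smooth expressions of this kind. In $\mathcal K$, the singular terms in $u$ combine into $-e^{-u}(\partial_\sigma^2+\partial_y^2)e^u$. For (2.4), use the following identity with $l=1,2$ and the flat scalar product:

$$e^{2\nu+\mathcal W}\operatorname{div}\frac{d(\tilde f\sin^{2l}\theta)}{e^{\mathcal W}\sin^{2l}\theta}=\mathcal L_{1,2l+1}\tilde f-\frac{2l}{m^2}\tilde f+d(f-\mathcal W)\cdot(d\tilde f+2l\tilde f\cot\theta\,d\theta).$$

The identity also applies to $\chi_*$ and $Y_*$ near each pole, after subtracting their polar values. In the equation for $Y$, the second derivatives of $\chi$ are eliminated using the equation for $\chi$.

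The operator $\mathcal L_{n,n'}$ is the Laplacian of $S^{n+1}\times S^{n'+1}$ acting on functions of the two polar angles. By Schauder theory, it is Fredholm of index zero from our $C^{2,1/2}$ spaces to the corresponding $C^{0,1/2}$ spaces. The operator $(\sin\theta)^{-1}\partial_\theta$ is bounded between the same spaces.

Thus (4.7) defines a smooth map. Its derivative at fixed $m$ is a triangular Fredholm operator plus a compact one, and has index zero. Applying elliptic regularity to the equations in order shows that solutions of (4.7), and of its linearisation, are smooth.

*Step 2: the remaining Einstein equation.* Put $X=e^U\sin\theta$ and $N=e^{f-U}\sin\sigma$. Then

$$\mathcal H=XN_{zz}+NX_{zz}-2\alpha_z\rho_z+2\rho(\phi_z^2+E_z^2+B_z^2+\Theta_z^2).\tag{4.8}$$

So $\mathcal H$ is regular on the whole $(\sigma,\theta)$ torus. It changes sign under $\theta\to\theta+\pi$, and vanishes at the corners $z=0$ and $z=\pi$.

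If the first six equations hold, then

$$\partial_{\bar z}\mathcal H=\tfrac12\mathcal K\rho_z.\tag{4.9}$$

This follows on substituting $\rho_{z\bar z}=-\frac12\lambda e^{2\nu}\rho$, $\nu_{z\bar z}=-\frac14K_he^{2\nu}$ and

$$4\rho\nabla_{\bar z}\Phi_z+2\rho_z\Phi_{\bar z}+2\rho_{\bar z}\Phi_z=\tfrac12\rho e^{2\nu}\operatorname{grad}\lambda.$$

The corner values of $\mathcal H$ thus impose two identities on the system. To allow for them, we replace $\mathcal K=0$ by

$$\mathcal K=C_0\beta_0+C_\pi\beta_\pi,\tag{4.10}$$

with unknown real constants $C_0,C_\pi$. Here $\beta_0$ and $\beta_\pi$ are fixed non-negative smooth functions of unit integral, with the symmetries of $\alpha$. They are concentrated near $z=0$ and $z=\pi$ respectively, and near the images of these points.

On functions that change sign under $\theta\to\theta+\pi$, the operator $\partial_{\bar z}$ is invertible. Its Green function $\mathcal G$ is an elliptic function with simple poles only at $0$ and its images. By (4.9),

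$$\int\mathcal G(z_i-z)\,\rho_z\,(C_0\beta_0+C_\pi\beta_\pi)\,d\sigma\,d\theta=0,\qquad z_i=0,\pi.$$

Near each corner, $\rho_z$ is to leading order a non-zero multiple of $z-z_i$. Hence $\mathcal G(z_i-z)\rho_z$ has a non-zero limit at $z_i$ and vanishes at the other corner. For sufficiently concentrated $\beta_0,\beta_\pi$, this $2\times2$ system is therefore non-singular, both for the background and for all nearby fields.

It follows that $C_0=C_\pi=0$, and then $\mathcal H=0$. Every nearby solution of the modified system thus solves all the field equations. The same argument applies to the linearised system.

*Step 3: invertibility.* Let $S(\sigma)=m\int_0^\pi e^\nu d\theta$. The area of the sphere at fixed $t$ and $\sigma$ is $S(\sigma)$ times the period of $\varphi$. To balance the three unknown constants $m,C_0,C_\pi$, we fix $f(0,0)$ and prescribe $S(0)$ and $S(\pi)$. The resulting problem has index zero, so it suffices to show that its linearisation is injective.

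Take a solution of the linearised field equations, and express it in the background coordinates $(\sigma,x)$. Define

$$\eta=\int_0^x\left(\delta\nu+\frac{\delta m}m\right)dx,\qquad \Xi=\int_0^x\frac{\eta}{R^2}\,dx,\qquad \xi=\eta\,\partial_x-\Xi_\sigma\,\partial_\sigma.$$

Subtracting the Lie derivative along $\xi$ puts the perturbation in Gaussian form,

$$\delta\gamma-\mathrm{Lie}_\xi\gamma=2R^2(\Psi_2\,d\sigma^2-\Psi_1\sin^2\sigma\,dt^2),\qquad \zeta=\delta\Phi-\eta\Phi',$$

where

$$\Psi_1=\delta f-H\eta+\cot\sigma\,\Xi_\sigma,\qquad \Psi_2=\delta\nu-H\eta+\Xi_{\sigma\sigma}.$$

The difference of the mixed $tt$ and $\sigma\sigma$ components of (2.5) gives $[R^2(\Psi_1-\Psi_2)']'=0$. By symmetry, $\Psi_1-\Psi_2$ is independent of $x$. Hence $\Xi_{\sigma\sigma}-\cot\sigma\,\Xi_\sigma$ stays bounded as $x\to x_0$. Since $R^2$ has a simple zero there, the operator $\partial_\sigma^2-\cot\sigma\,\partial_\sigma$ must annihilate $\eta(\sigma,x_0)$. Therefore

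$$\delta S(\sigma)=2\eta(\sigma,x_0)\in\operatorname{span}\{1,\cos\sigma\}.\tag{4.11}$$

For an element of the kernel, $\delta S(0)=\delta S(\pi)=0$. Then $\eta=O(x_0-x)$, and $|\zeta|$ is bounded by (4.5). The $xx$ component of (2.5) gives (4.4), with $\delta H=\Psi_1'=\Psi_2'$.

The linearised equation for $\Phi$ now contains the additional term $R^{-2}(\partial_\sigma^2+\cot\sigma\,\partial_\sigma)\zeta$. So the coefficient of the Legendre polynomial $P_n(\cos\sigma)$ in $\zeta$ solves (4.3) with $\mu=n(n+1)A$. Lemma 4.2 gives $\zeta=0$, and hence $\delta H=0$.

Thus $\Psi_1$ and $\Psi_2$ depend only on $\sigma$. By the Gauss equation, the curvature of the surfaces of constant $x$ is unperturbed. With $\varsigma=\int_0^\sigma\Psi_2\,d\sigma$, this says

$$(\partial_\sigma^2+1)(\Psi_1\sin\sigma-\varsigma\cos\sigma)=0.$$

It follows that $\varsigma(\pi)=0$ and $\Psi_1=\varsigma\cot\sigma+\text{const}$.

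Up to a rescaling of $t$, the original perturbation is therefore generated by $\hat\xi=\xi+\varsigma\,\partial_\sigma$. This vector field is smooth on the $(\sigma,y)$ rectangle and tangent to its sides. The form of $h$ in (4.5) requires

$$\partial_y\hat\xi^y-\partial_\sigma\hat\xi^\sigma=\frac{\delta m}m,\qquad \partial_\sigma\hat\xi^y+\partial_y\hat\xi^\sigma=0.$$

Integrating the first equation over the rectangle gives $\delta m=0$. Then $\hat\xi^\sigma+i\hat\xi^y$ extends by reflection to a holomorphic function on the torus which vanishes at the corners. So $\hat\xi=0$. The condition on $f(0,0)$ removes the rescaling of $t$, and the kernel is trivial.

The implicit function theorem now gives a solution for every pair $(S(0),S(\pi))$ near the background value $(S_*,S_*)$.

*Step 4: regularity of the spacetime.* By (2.4), equations (2.2) can be integrated for $\omega$ and $\mathcal A$. By (4.5), their differentials are smooth, invariant under reflection in the sides of the rectangle, and contain a factor $N$. So $\omega$ and $\mathcal A$ are smooth even functions, constant on $\sigma=0$ and on $\sigma=\pi$. The metric is

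$$ds^2=-N^2dt^2+e^{2\alpha}(d\sigma^2+dy^2)+X^2(d\varphi-\omega\,dt)^2.$$

On $\theta=0$, the equation $\mathcal H=0$ and (4.8) say that $e^{-\alpha}X_y$ is constant. By symmetry, one period of $\varphi$ then makes both axes smooth.

On $\sigma=0$, the same equation says that $\kappa=e^{-\alpha}N_\sigma>0$ is constant. Use the coordinates $\sigma e^{\pm\kappa t}$ and $\varphi-\omega|_{\sigma=0}\,t$. In these coordinates $\sigma^2$, $\sigma^2dt$ and $d\sigma^2-\kappa^2\sigma^2dt^2$ are smooth. Hence the metric, $\phi$ and $F$ are smooth up to a bifurcate Killing horizon. The same holds at $\sigma=\pi$.

The axis values of $\psi$ and $\chi$ are those of the background, so $P=0$ and $Q\ne0$. The horizon values of $\omega$ differ by $4k/A$ in the background, and so remain different.

*Step 5: the character of the horizons.* Choose $S(0)=S_*-\epsilon$ and $S(\pi)=S_*+\epsilon$, with $\epsilon>0$ small. By (4.11),

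$$S(\sigma)=S_*-\epsilon\cos\sigma+O(\epsilon^2)\quad\text{in }C^2.$$

Both bifurcation spheres are minimal in the slice $t=0$, by reflection symmetry. The lowest eigenfunction of each stability operator is axisymmetric. For an axisymmetric displacement $\delta\sigma(y)$, the second variation of area is proportional to

$$\int e^\nu\left[(\partial_y\delta\sigma)^2+\nu_{\sigma\sigma}\,\delta\sigma^2\right]dy.$$

Here $\nu_{\sigma\sigma}=O(\epsilon)$, and $\int e^\nu\nu_{\sigma\sigma}\,dy=S_{\sigma\sigma}$ on each horizon.

At $\sigma=\pi$ we have $S_{\sigma\sigma}=-\epsilon+O(\epsilon^2)$, so the form is negative on constants. At $\sigma=0$ we have $S_{\sigma\sigma}=\epsilon+O(\epsilon^2)$. Splitting $\delta\sigma$ into its weighted mean and a remainder, and applying the Poincaré inequality to the remainder, shows that the form is positive definite there. ∎

## 5. Conclusion

Whether a singly charged dilaton black hole can be in equilibrium inside a cosmological horizon depends on the coupling, although the static theorem of [12,14] holds for all $g\ne0$. For $g^2\le3$, no amount of rotation permits such an equilibrium. For $g^2>7$, rotation can induce enough magnetic field to cancel the integrated source of the dilaton, and regular black holes exist at all such couplings outside a discrete set. By duality, the same statements hold for purely magnetic charge.

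Several questions remain open. The value $g^2=3$ is the exact threshold for near-horizon geometries, but we have not decided whether two-horizon regions exist for $3<g^2\le7$, and we do not claim that $7$ is optimal. For $g\in\mathcal E$, a set which may be empty, we have obtained two-horizon regions only of Nariai type. We have also not studied the dynamical stability of the new black holes, or shown that their extensions beyond the cosmological horizon possess a smooth de Sitter infinity.
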